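# Closed-form high-band effects in an optical lattice with Raman-assisted two-dimensional spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman lasers that generate two-dimensional spin-orbit coupling in an optical lattice also excite high-lying bands. The resulting phase boundaries and roton gaps have been described by numerics and by a fitted two-band model. We derive them from the continuum Hamiltonian, with all bands kept, no fitted parameter, and controlled errors. In recoil units, the Chern phase of a deep lattice of depth $V_0$ is bounded by the universal curve $(m_z/4t)^2+(M_0/M_c)^4=1$, where $m_z$ is the Zeeman field, $t$ the hopping, $M_0$ the Raman strength, and $M_c^2\simeq32\sqrt\pi\,V_0^{9/4}e^{-2\sqrt{V_0}}$. In a shallow lattice the boundary is $M_0^2=2V_0$. At any fixed Raman strength, the Chern band is therefore lost in both limits. For a condensate with weak Raman coupling, we obtain the plane-wave–stripe boundary and the roton gap at every lattice depth and every strength of the spin-independent repulsion.

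*Introduction.*— Two-dimensional spin-orbit coupling (SOC) has been realized for a Bose-Einstein condensate in an optical Raman lattice [1,2]. Pan, Zhang, Yi and Guo [3] showed that high bands change this system qualitatively. They induce an in-plane Zeeman field, end the Chern phase at a finite Raman strength, enlarge the plane-wave phase, and open roton gaps. These conclusions came from full-band numerics at one lattice depth, summarized by a two-band model with six fitted coefficients.

Later calculations and experiments found that the Chern phase of this lattice is bounded in depth as well, and that a $C_4$-symmetric variant has a much larger one [4,5]. The condensate in that variant has been studied numerically [6]. Failures of tight-binding models were also found numerically for one-dimensional SOC [7]. To our knowledge, the laws governing the two-dimensional boundaries have not been derived.

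In this work we prove such laws. The main results are the deep- and shallow-lattice phase boundaries, Theorems 2 and 3. They show that a deeper lattice does not restore the topology of the $s$-band model, even though the gap to the high bands grows. We also give the condensate phase boundary and the roton gap in terms of two response coefficients. The proofs are in the Supplemental Materials.

*Model Hamiltonian.*— We set $k_0=E_r=1$. After undoing the gauge transformation of Ref. [3], conjugating with $\sigma_z$ and dropping a constant, the Hamiltonian is

$$
H=h+m_z\sigma_z+M_0W,\qquad h=-\nabla^2+V_0(\sin^2x+\sin^2y),\qquad W=\begin{pmatrix}0&w\\ \bar w&0\end{pmatrix},\tag{1}
$$

$$
w=\sin x\cos y-i\cos x\sin y+\eta(1+i)\sin x\sin y .\tag{2}
$$

Here $M_0>0$ and $0\le\eta\le1$. The lattice of Refs. [2,3] has $\eta=1$, and the $C_4$-symmetric lattice has $\eta=0$.

At quasi-momentum $\mathbf k\in\mathbb R^2/2\mathbb Z^2$, the up and down components carry Bloch momenta $\mathbf k$ and $\mathbf k-\mathbf Q$, with $\mathbf Q=(1,1)$. We call the lowest band *isolated* if it is nondegenerate at every $\mathbf k$. Stating a value of its Chern number $C$ includes the assertion that it is isolated. Complex conjugation followed by $\sigma_x$ reverses both $m_z$ and $C$.

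Let $\varepsilon(k)$ be the lowest band of $-\partial_x^2+V_0\sin^2x$, and let $4t=\varepsilon(1)-\varepsilon(0)$ be its width. For large $V_0$ [8],

$$
t=4\pi^{-1/2}V_0^{3/4}e^{-2\sqrt{V_0}}\,[1+O(V_0^{-1/2})].\tag{3}
$$

*Single-particle spectrum and band topology.*— We begin with statements that need no tight-binding limit.

**Theorem 1.**

(a) Fix $V_0>0$ and $m_z\ne0,\pm4t$. For all sufficiently small $M_0$, $|C|=1$ if $|m_z|<4t$, and $C=0$ otherwise.

(b) For $\eta=1$ and $V_0=0$, $C=0$ for every $M_0$ and $m_z$.

(c) For $\eta=1$ and fixed $V_0$ and $m_z$, $C=0$ for all sufficiently large $M_0$.

Part (c) confirms, at each Zeeman field, the maximal Raman strength suggested by the numerics of Ref. [3]. The next two theorems locate the transition.

**Theorem 2 (deep lattice).** Fix $\eta>0$ and $\delta>0$, and define

$$
M_c^2=\frac{8\pi}{\eta}\,t\,V_0^{3/2}\simeq\frac{32\sqrt\pi}{\eta}V_0^{9/4}e^{-2\sqrt{V_0}},\qquad 
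X=\Big(\frac{m_z}{4t}\Big)^2+\Big(\frac{M_0}{M_c}\Big)^4 .\tag{4}
$$

For all sufficiently large $V_0$, all $M_0\le\sqrt{V_0}$ and all $m_z$:

- $|C|=1$ if $X\le1-\delta$ and $|m_z|\ge4t\delta$;
- $C=0$ if $X\ge1+\delta$.

**Theorem 3 (shallow lattice).** Let $\eta=1$, and fix $0<|m_z|<1$ and $\delta>0$. For all sufficiently small $V_0$ and $M_0$:

- $|C|=1$ if $M_0^2\le(2-\delta)V_0$;
- $C=0$ if $M_0^2\ge(2+\delta)V_0$.

Thus the shallow-lattice boundary is independent of $m_z$ to leading order. Theorems 1(b) and 2 also imply that, for $\eta=1$ and any fixed $M_0$ and $m_z$, the lowest band is trivial in both sufficiently shallow and sufficiently deep lattices. The deep-lattice conclusion holds for every $\eta>0$, however small.

The depth $V_0=4$ of Ref. [3] lies in neither limit. With $t=0.0855$ from that work, the shallow and deep formulas give $2.8$ and $4.1$, on either side of the reported critical value $3.60$.

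*Ground-state phase diagram.*— Take $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g>0$ and $g_{\uparrow\downarrow}=(1-\gamma)g$. With $\langle\cdot\rangle$ denoting a spatial average, the Gross-Pitaevskii (GP) energy density is

$$
\mathcal E=\big\langle\psi^\dagger H\psi+\tfrac g2|\psi|^4-\gamma g|\psi_\uparrow|^2|\psi_\downarrow|^2\big\rangle,\qquad\langle|\psi|^2\rangle=n_0 .\tag{5}
$$

Let $\phi>0$ be the scalar ground state at $M_0=m_z=\gamma=0$, with chemical potential $\mu$. Put $L=h+g\phi^2-\mu$ and define

$$
K[f]=\big\langle f\phi\,[L^{-1}-(L+2g\phi^2)^{-1}]\,f\phi\big\rangle,\qquad K_1=K[\sin x\cos y],\qquad K_2=K[\sin x\sin y].\tag{6}
$$

The inverses act at quasi-momentum $\mathbf Q$, where $L>0$. Each $K_j$ is a spin response minus a density response, and is strictly positive because $2g\phi^2>0$. Both are pure high-band quantities: by parity, $f\phi$ is orthogonal to the $s$-orbital Bloch state at $\mathbf Q$.

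**Theorem 4.** Fix $V_0\ge0$, $g$ and $n_0$. Let $M_0\to0$ with $m_z,\gamma=O(M_0^2)$. For unit vectors $\mathbf s$, define

$$
e(\mathbf s)=n_0m_zs_z+\big(M_0^2K_1-\tfrac14\gamma g\langle\phi^4\rangle\big)(s_x^2+s_y^2)+\eta^2M_0^2K_2(s_x-s_y)^2 .\tag{7}
$$

On a torus of side $2\pi N$, the local spin direction $\mathbf s(\mathbf r)$ of every GP minimizer obeys

$$
\langle e(\mathbf s(\mathbf r))\rangle-\min e=O(M_0^3),\tag{8}
$$

uniformly in $N$.

No ansatz for the condensate is made. The minimum of $e$ is controlled by

$$
\Delta=n_0|m_z|+2M_0^2K_1-\tfrac12\gamma g\langle\phi^4\rangle .\tag{9}
$$

For $\Delta>0$ it lies at a pole, which is plane-wave order. For $\Delta<0$ it lies at $s_z=-n_0m_z/(n_0|m_z|-\Delta)$, which is stripe order, and $\eta>0$ locks the stripe phase to $s_x=s_y$.

The leading boundary $\Delta=0$ is therefore a parabola in $M_0$. It is independent of $\eta$, so the two experimental schemes share it.

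*Bogoliubov spectrum.*— The roton is the soft mode at quasi-momentum $\mathbf Q$ relative to the condensate.

**Theorem 5.** Under the assumptions of Theorem 4, there is a stationary Bloch state close to $\phi$ times the spin state favored by $m_z$. Its roton frequency satisfies

$$
\omega^2=\frac{4}{n_0^2}\,\Delta\,\big(\Delta+4\eta^2M_0^2K_2\big)+O(M_0^5).\tag{10}
$$

The roton thus softens at the plane-wave–stripe boundary, as found numerically in Ref. [3] and as is known for one-dimensional SOC [9]. To leading order it closes as $\sqrt\Delta$ for $\eta>0$, and linearly for $\eta=0$. At $m_z=\gamma=0$ the gap is

$$
\omega\simeq\frac{4M_0^2}{n_0}\sqrt{K_1(K_1+2\eta^2K_2)},
$$

which is positive at every depth. For $V_0=0$ one has $K_1=K_2=gn_0^2/[8(1+gn_0)]$, and the zero-field boundary is $M_0^2=2\gamma(1+gn_0)$.

*Effective two-band model.*— Theorem 2 follows from an exact elimination of all high bands. In a deep lattice, the resulting two-band Hamiltonian $d_0+\mathbf d\cdot\boldsymbol\sigma$ has

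$$
\begin{gathered}
d_{x,y}\simeq\mp2\,(t_{\rm so}\sin\pi k_{y,x}+m_\perp),\qquad d_z\simeq m_z-2t(\cos\pi k_x+\cos\pi k_y),\\
t_{\rm so}=\frac{\pi tM_0}{2\sqrt{V_0}},\qquad m_\perp=\frac{\eta M_0^3}{16V_0^2}.
\end{gathered}\tag{11}
$$

For $M_0=O(M_c)$ and $m_z=O(t)$, the errors are $o(t_{\rm so})$ in $d_{x,y}$ and $o(t)$ in $d_z$.

This form, including the in-plane field, is due to Ref. [3], where it was obtained from $s$ and $p$ orbitals. What we add is the closed form of the coefficients and the proof that all other orbitals and orders are negligible, even against the exponentially small $t_{\rm so}$.

The mechanism is now visible. The on-site field $m_\perp$ decays only as a power of $V_0$, while the tunneling amplitude $t_{\rm so}$ decays exponentially. The two are equal at $M_0=M_c$, where the Dirac points merge.

*Summary.*— We have derived the high-band-induced Chern boundary in deep and shallow Raman lattices. We have also derived the weak-coupling condensate boundary and roton gap at arbitrary depth. The boundaries are asymptotic, and we do not give numerical thresholds for their onset. The exact boundary at intermediate depth, the Chern numbers of the Bogoliubov bands, and effects beyond GP theory are not treated.

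---

## Supplemental Materials

We write $M=M_0$, $m=m_z$ and $\nu=\sqrt{V_0}$. The letter $c$ denotes positive constants.

We use the standard harmonic approximation and Agmon decay for a nondegenerate well [10]. As $\nu\to\infty$, the lowest levels of $-\partial_x^2+\nu^2\sin^2x$ are $(2n+1)\nu+O(1)$, and the rescaled states and reduced resolvents converge to those of the oscillator. Localized low-energy states are $O(\nu^{-\infty})$ outside any fixed neighborhood of the well.

## I. The effective two-band model

### A. Exact reduction

Write $H(\mathbf k)=H_0+U$, with lowest eigenvalue $E$. Let $P$ be a finite-rank projector commuting with $H_0$, and suppose $P^\perp(H-E)P^\perp\ge c$ on the range of $P^\perp=1-P$. The Feshbach matrix is

$$
\begin{aligned}
h_P&=PHP-PUP^\perp[P^\perp(H-E)P^\perp]^{-1}P^\perp UP\\
&=P\,(H_0+U-URU+URURU-\cdots)\,P,
\end{aligned}\tag{S1}
$$

where $R=P^\perp(H_0-E)^{-1}$. The series converges in each regime used below. Since $h_P-E$ is the Schur complement of $H-E\ge0$, it is nonnegative, and $P$ maps $\ker(H-E)$ bijectively onto $\ker(h_P-E)$.

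Let $\varphi_k$ be the lowest one-dimensional Bloch state, normalized on $[-\pi/2,\pi/2]$, and set $\Phi_{\mathbf k}=\varphi_{k_x}(x)\varphi_{k_y}(y)$. Take $U=MW$, and let $P$ project on $\Phi_{\mathbf k}|{\uparrow}\rangle$ and $\Phi_{\mathbf k-\mathbf Q}|{\downarrow}\rangle$. Then

$$
h_P=d_0+\begin{pmatrix}D&F\\ \bar F&-D\end{pmatrix},\qquad \mathbf d=(\operatorname{Re}F,-\operatorname{Im}F,D).\tag{S2}
$$

Only odd orders of $U$ enter $F$, and only even orders enter $D$. The band is isolated exactly when $\mathbf d$ has no zero. In that case $P$ is an isomorphism of line bundles, so $|C|$ is the absolute degree of $\mathbf d/|\mathbf d|$. Separate positive rescalings of $F$ and $D$ preserve the degree.

We shall compare $\mathbf d$ with

$$
\mathbf d^{\lambda}=(-\sin\pi k_y-\lambda,\ \sin\pi k_x+\lambda,\ 2\bar m-\cos\pi k_x-\cos\pi k_y),\qquad\bar m=m/4t .\tag{S3}
$$

For $\lambda>1$ its in-plane part has no zero, so the degree is $0$. For $0\le\lambda<1$ the in-plane part has four zeros, with indices $\operatorname{sgn}(\cos\pi k_x\cos\pi k_y)$. The absolute degree is then

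$$
\tfrac12\left|\operatorname{sgn}(\bar m-\sqrt{1-\lambda^2})+\operatorname{sgn}(\bar m+\sqrt{1-\lambda^2})-2\operatorname{sgn}\bar m\right| .\tag{S4}
$$

This equals $1$ when $\bar m\neq0$ and $\bar m^2+\lambda^2<1$, and $0$ when $\bar m^2+\lambda^2>1$. The vector $\mathbf d^\lambda$ has no zero in either region.

### B. One-dimensional matrix elements

For $V_0>0$, the lattice potential has negative off-diagonal elements in the plane-wave basis. By the Perron–Frobenius theorem, $\varphi_k$ can be chosen with strictly positive Fourier coefficients. This gauge is smooth and 2-periodic, with $\varphi_k(-x)=\overline{\varphi_k(x)}=\varphi_{-k}(x)$. Define the real functions

$$
I_s(k)=-i\langle\varphi_{k-1}|\sin x|\varphi_k\rangle,\qquad I_c(k)=\langle\varphi_{k-1}|\cos x|\varphi_k\rangle .
$$

**Lemma.** For every $V_0>0$, $I_c>|I_s|$, and $I_s$ has the sign of $\sin\pi k$. As $\nu\to\infty$, uniformly in $k$,

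$$
\varepsilon(k)=\varepsilon(0)+2t(1-\cos\pi k)+O(t^2),\qquad I_c=1+o(1),\qquad I_s=\frac{\pi t}{\nu}\big[\sin\pi k+O(\nu^{-1/2})\big].\tag{S5}
$$

*Proof. Signs.* Positivity of the Fourier coefficients gives $I_c\mp I_s=\langle\varphi_{k-1}|e^{\pm ix}|\varphi_k\rangle>0$. Since $I_s$ is odd and 2-periodic, it suffices to consider $0<k<1$.

Write $\varphi_k=f_k+ig_k$, with $f_k$ even and $g_k$ odd. The current is $J_k=f_kg_k'-f_k'g_k=\varepsilon'(k)/2\pi$. For $0<|k|<1$, the energy lies below the lowest Neumann–Dirichlet and Dirichlet–Dirichlet eigenvalues on $[0,\pi/2]$. By Sturm's theorem, $f_k>0$ and $g_k/J_k>0$ on $(0,\pi/2]$. Since $J_k>0>J_{k-1}$,

$$
Y=\operatorname{Im}(\bar\varphi_{k-1}\varphi_k)=f_{k-1}g_k-g_{k-1}f_k>0,\qquad I_s=2\int_0^{\pi/2}Y\sin x\,dx>0 .
$$

*Dispersion.* The Hill discriminant has a product expansion over the periodic eigenvalues $E_n$ [11]. It gives

$$
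1-\cos\pi k=[\varepsilon-\varepsilon(0)]\,G(\varepsilon),\qquad G'/G=\sum_{n\ge1}(\varepsilon-E_n)^{-1}.
$$

The sum is $O(1)$, because $E_n\ge n^2$ and $E_n\ge3\nu-O(1)$. Evaluating at $k=1$ gives $G=(2t)^{-1}[1+O(t)]$ across the band. This proves the first formula in (S5), and differentiation gives $J_k=t\sin\pi k\,[1+O(t)]$. The formula for $I_c$ follows from localization at the well.

*An integral identity.* Put $A=\bar\varphi_{k-1}$, $B=\varphi_k$ and $v=\nu^2\sin^2x$. Let $\bar\varepsilon$ be the mean of $\varepsilon(k)$ and $\varepsilon(k-1)$, and put $q=v-\bar\varepsilon$. The two Schrödinger equations imply

$$
Y''=2qY+2\operatorname{Im}A'B',\qquad Y'''=4qY'+2v'Y+[\varepsilon(k)-\varepsilon(k-1)]\operatorname{Im}(AB'-A'B).
$$

Multiply the second equation by $T=x/(4\nu^2\sin x)$, which satisfies $4vT'+2v'T=\sin x$, and integrate over $[0,\pi/2]$. We have $Y(0)=Y''(0)=T'(0)=0$. Also $Y'(\pi/2)=0$, because $Y(\pi-x)=Y(x)$. Hence

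$$
\int_0^{\pi/2}Y(\sin x-4\bar\varepsilon T'-T''')\,dx=\big[2T(qY-\operatorname{Im}A'B')-T''Y\big]_{\pi/2}+O(t\nu^{-3/2}).\tag{S6}
$$

The error uses $T=O(\nu^{-2})$ and $\|\varphi_k'\|=O(\sqrt\nu)$. The bracket under the integral is $\sin x\,[1+O(1/\nu)]$. Since $Y>0$, the left side equals $\frac12I_s[1+O(1/\nu)]$.

*Boundary values.* At $x=\pi/2$, symmetry gives $\varphi_k=a_ke^{i\pi k/2}$ and $\varphi_k'=ib_ke^{i\pi k/2}$, with $a_k>0$ and $b_k$ real. Thus $a_kb_k=J_k$ and $b_k/a_k=\kappa_k\tan(\pi k/2)$, where $\kappa_k=(g_k'/g_k)(\pi/2)$. It follows that

$$
Y(\pi/2)=\sqrt{\frac{|J_kJ_{k-1}|}{\kappa_k\kappa_{k-1}}},\qquad \operatorname{Im}A'B'(\pi/2)=-\kappa_k\kappa_{k-1}Y(\pi/2).
$$

The ratio $\kappa(x)=g_k'/g_k$ is positive at $\pi/4$, because the lowest Dirichlet–Neumann eigenvalue on $[0,\pi/4]$ is $3\nu+O(1)>\varepsilon(k)$. It stays positive afterwards, since $\kappa'=v-\varepsilon-\kappa^2$ and $v>\varepsilon$ there. On the last interval of length $\nu^{-1/2}$ we have $v-\varepsilon=\nu^2+O(\nu)$. Comparison with the $\tanh$ and $\coth$ solutions then gives $\kappa_k=\nu+O(1)$.

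With $T(\pi/2)=\pi/8\nu^2$, the boundary term in (S6) is $(\pi t/2\nu)\sin\pi k\,[1+O(1/\nu)]$. This proves (S5). ∎

The first-order term of $F$ is $MF_1$, where

$$
F_1=-I_s(k_y)\,[I_c(k_x)+\eta I_s(k_x)]-iI_s(k_x)\,[I_c(k_y)+\eta I_s(k_y)].\tag{S7}
$$

### C. Arbitrary depth: proof of Theorem 1

(a) For $V_0>0$ the ground state of each spin component is nondegenerate at every $\mathbf k$, so (S1) applies for small $M$. It gives $F/M=F_1+O(M^2)$ and $D=D_0+O(M^2)$, with

$$
D_0=m+\tfrac12\sum_{j=x,y}[\varepsilon(k_j)-\varepsilon(k_j-1)] .
$$

By the Lemma, both brackets in (S7) are positive. Thus $F_1$ vanishes only at the four points with integer $k_x,k_y$, where $D_0=m-4t,\ m,\ m,\ m+4t$. Linear interpolation to $\mathbf d^{0}$ creates no zero, and (S4) gives the claim.

(b) We use the reciprocal-space picture of Cooper and Moessner [12]. For $\eta=1$, $w=\sum_{\mathbf G}w_{\mathbf G}e^{i\mathbf G\cdot\mathbf r}$ has only three components:

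$$
w_{(1,1)}=-\tfrac{1+i}2,\qquad w_{(-1,1)}=\tfrac i2,\qquad w_{(1,-1)}=\tfrac12 .\tag{S8}
$$

A translation and a spin rotation about $z$ make all three negative. At $V_0=0$, the plane waves at given $\mathbf k$ then form a connected honeycomb graph with negative hopping. The ground state is unique and has positive coefficients. It therefore defines a continuous, periodic, nonvanishing section over the Brillouin zone, so $C=0$.

(c) First take $V_0=m=0$. The function $|w|$ has a single, nondegenerate maximum per cell, where the three terms in (S8) are in phase. Apply the localization argument of Ref. [10] at radius $M^{-1/5}$ about this point.

Outside that radius, the potential energy exceeds $-M|w|_{\max}$ by at least $cM^{3/5}$. Inside, a smooth spin rotation diagonalizes $W$. The upper branch costs an energy of order $M$, and the lower branch sees a harmonic well. The localization error, the cubic terms and the bounded gauge field contribute $O(M^{2/5})$.

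The lowest gap is therefore at least $c\sqrt M$, uniformly in $\mathbf k$. For large $M$, the bounded lattice and Zeeman terms can be switched on without closing it. Part (b) gives $C=0$. ∎

### D. Deep lattices: proof of Theorem 2

*Relative bounds.* Write $w=w_1+w_2$, where $w_2$ is the $\eta$ term, and split $W=W_1+W_2$ accordingly. Both $|w|^2$ and $|w_2|$ are bounded by a constant times $\sin^2x+\sin^2y\le h/\nu^2$. Since $h\ge\nu$,

$$
\|h^{-1/2}Wh^{-1/2}\|=O(\nu^{-3/2}),\qquad\|h^{-1/2}W_2h^{-1/2}\|=O(\nu^{-2}).\tag{S9}
$$

For $M\le\nu$, the perturbation $MW$ is thus bounded by $O(\nu^{-1/2})\,h$. The two lowest levels of $h$ are $2\nu+O(1)$ and $4\nu+O(1)$.

If $|m|$ exceeds a sufficiently large multiple of $\sqrt\nu$, the min-max principle keeps the band isolated as $M$ is lowered to zero. Hence $C=0$.

Otherwise $E=2\nu+O(\sqrt\nu)$ and $\|hR\|=O(1)$. The $n$th-order term of (S1) is then bounded by $c\nu(cM\nu^{-3/2})^n$. In particular, the orders $n\ge4$ contribute $O(M^4\nu^{-5})$ to $D$, and $O(M^5\nu^{-13/2})=o(M^3\nu^{-4})$ to $F$.

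*Locality.* Let $r_{\mathbf k}(z)$ be the resolvent of $h$ with the ground state removed, and take $z=2\nu+O(\sqrt\nu)$. Let $\Phi$ and $r(z)$ be the ground state and reduced resolvent on the cell $[-\pi/2,\pi/2]^2$ with Dirichlet conditions. Then

$$
\Phi_{\mathbf k}=\Phi+O(\nu^{-\infty}),\qquad r_{\mathbf k}(z)\,w\Phi_{\mathbf k-\mathbf Q}=r(z)\,w\Phi+O(\nu^{-\infty}),\tag{S10}
$$

and likewise for $\bar w$.

To see this, cut off $\Phi$ and $r(z)w\Phi$ near the cell boundary. By Agmon decay, they then solve the eigenvalue equation and the inhomogeneous equation, for any Bloch condition, up to $O(\nu^{-\infty})$. The gap of order $\nu$ gives (S10). The second- and third-order terms of (S1) involve only these vectors.

*Second order.* Since $\Phi$ and $r(z)$ are real, the second-order shifts of the two spins differ only through $z=E\pm m$. Their difference is $O(M^2|m|\nu^{-3})+O(M^2\nu^{-\infty})$.

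For $M^2\le2M_c^2=O(\nu^3t)$, this estimate, the fourth-order bound and (S5) give

$$
D=m-2t(\cos\pi k_x+\cos\pi k_y)+o(t+|m|).\tag{S11}
$$

*Third order.* Up to $O(\nu^{-\infty})$, the coefficient of $M^3$ in $F$ is

$$
F_3=\langle\Phi|\,w\,r(E+m)\,\bar w\,r(E-m)\,w\,|\Phi\rangle .
$$

The term with three factors $w_1$ vanishes exactly under $\mathbf r\to-\mathbf r$. Terms with two or three factors $w_2$ are $O(\nu^{-9/2})$ by (S9).

The terms with one factor $w_2$ are of order $\nu^{-4}$, and the harmonic approximation gives their leading value. In it, $w_1\to x-iy$, $w_2\to\eta(1+i)xy$ and $\langle x^2\rangle=1/2\nu$. The reduced resolvent multiplies $w_1\Phi$ by $1/2\nu$ and $w_2\Phi$ by $1/4\nu$.

With $w_2$ at either end, the result is proportional to $\langle xy(x^2+y^2)\rangle=0$. With $w_2$ in the middle, it is

$$
\frac{\eta(1-i)}{4\nu^2}\big\langle xy\,(x-iy)^2\big\rangle=-\frac{\eta(1+i)}{8\nu^4}.
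$$

Put $\lambda=\eta M^2/(8\pi t\nu^3)=(M/M_c)^2$. Combining this result with (S5) and (S7) gives

$$
F=-\frac{\pi tM}{\nu}\Big[(\sin\pi k_y+\lambda)+i(\sin\pi k_x+\lambda)+o(1+\lambda)\Big].\tag{S12}
$$

Equations (S11) and (S12) establish Eq. (11).

*Conclusion.* If $\lambda\ge2$, then $\operatorname{Re}F<0$ everywhere, so $C=0$. If $\lambda\le2$ and $|\bar m|\ge2$, then $D$ has a fixed sign, so again $C=0$.

In the remaining compact range, the rescaled vector $\mathbf d$ converges uniformly to $\mathbf d^\lambda$. On the two sets in Theorem 2, $|\mathbf d^\lambda|$ is bounded away from zero. The degrees therefore agree for large $\nu$, and (S4) completes the proof. ∎

### E. Shallow lattices: proof of Theorem 3

By symmetry take $0<m<1$. It suffices to show that the band is isolated whenever $V_0$ and $M$ are small and $|M^2-2V_0|\ge\delta V_0$. The first region of the theorem is then connected to Theorem 1(a) by lowering $M$, since $4t\to1$ as $V_0\to0$. The second is connected to Theorem 1(b) by lowering $V_0$.

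Suppose instead that the lowest level is degenerate along a sequence with $\rho=V_0+M^2\to0$ and $\mathbf k\to\mathbf k_*$. Apply (S1) with $H_0=-\nabla^2+m\sigma_z$, dropping the constant part of the lattice potential. Let $P$ project on the plane waves that are lowest at $\mathbf k_*$.

Write $h_{ij}$ for the entries of $h_P$. Degeneracy requires $\operatorname{rank}(h_P-E)\le\operatorname{rank}P-2$, while $h_{ii}-E\to0$.

Represent $\mathbf k_*$ by $\mathbf p\in[-1,1]^2$. The up state is lowest inside the diamond $|p_x|+|p_y|<1-m$. Ties occur in three ways:

- one up and one down state, on a side of the diamond;
- two down states, on a coordinate axis outside the diamond;
- one up and two down states, at a corner.

We exclude each of them.

*(i) Sides with a Raman component.* On three sides, $h_{12}=M[w_{\mathbf G}+O(\rho)]\ne0$.

*(ii) Two down states.* They are joined by the lattice potential and by exactly one two-step Raman path. Hence

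$$
h_{12}=-\frac{V_0}4-\frac{M^2\bar w_{\mathbf G}w_{\mathbf G'}}{\Delta_*}+O(\rho^2),
$$

where the energy denominator $\Delta_*$ has a positive limit. One of $\mathbf G,\mathbf G'$ is $(1,1)$, so by (S8) the product $\bar w_{\mathbf G}w_{\mathbf G'}$ is not real. Thus $|h_{12}|\ge c\rho$.

*(iii) The side without a Raman component.* Here $\mathbf p=(-a,-b)$, with $a,b>0$ and $a+b=1-m$. The down state has momentum $\mathbf p+(1,1)$. There are four intermediate states:

| State | Excitation energy |
|---|---|
| up, $\mathbf p+(2,0)$ | $4(1-a)$ |
| up, $\mathbf p+(0,2)$ | $4(1-b)$ |
| down, $\mathbf p+(-1,1)$ | $4a$ |
| down, $\mathbf p+(1,-1)$ | $4b$ |

Summing the four paths of order $MV_0$ and the two of order $M^3$ gives

$$
h_{12}=\frac M{32}\left\{V_0\left[\frac1{a(1-a)}+\frac i{b(1-b)}\right]-\frac{(1+i)M^2}4\left[\frac1{a(1-b)}+\frac1{b(1-a)}\right]+o(\rho)\right\}.\tag{S13}
$$

For this to vanish we need $a(1-a)=b(1-b)$. Since $a+b\ne1$, this forces $a=b$. Then (S13) forces $M^2/V_0\to2$, which was excluded.

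*(iv) Corners.* Label the up state $0$ and the down states $1,2$. All $2\times2$ minors of $h_P-E$ must vanish.

If both down states have a direct Raman coupling to $0$, use $(h_{00}-E)h_{12}=h_{10}h_{02}$. The imaginary part of the right side has magnitude at least $cM^2$, by (S8). On the left, $\operatorname{Im}h_{12}=O(M^2)$, because terms without $M$ are real. The imaginary part of the left side is therefore $o(M^2)$, a contradiction.

If state $1$ has no direct coupling to $0$, then $h_{10}=O(M\rho)$ and $|h_{20}|\ge cM$. The Raman path joining $1$ and $2$ avoids state $0$, so (ii) gives $|h_{12}|\ge c\rho$. This contradicts $(h_{22}-E)h_{10}=h_{12}h_{20}$. ∎

## II. Ground state and Bogoliubov spectrum

### A. Proof of Theorem 4

Write $W=n_a\sigma_a$, summed over $a=x,y$, with

$$
n_x=\sin x\cos y+\eta\sin x\sin y,\qquad n_y=\cos x\sin y-\eta\sin x\sin y .
$$

Following the splitting of Ref. [13], set $\psi=\phi u$, $\varrho=|u|^2$ and $\mathbf S=u^\dagger\boldsymbol\sigma u=\varrho\,\mathbf s$. Let $\mathcal E_0$ be the scalar ground-state energy density. Using $L\phi=0$ and the density constraint,

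$$
\begin{aligned}
\mathcal E-\mathcal E_0&=\mathcal A+\big\langle m\phi^2S_z-\tfrac14\gamma g\phi^4(\varrho^2-S_z^2)\big\rangle,\\
\mathcal A&=\big\langle\phi^2|\nabla u|^2+\tfrac g2\phi^4(\varrho-1)^2+M\phi^2n_aS_a\big\rangle .
\end{aligned}\tag{S14}
$$

Define smooth functions, antiperiodic under translation by $\pi$ in $x$ or $y$, by

$$
L(\phi\xi_a)=n_a\phi,\qquad(L+2g\phi^2)(\phi\zeta_a)=n_a\phi,\qquad\theta_a=\xi_a-\zeta_a .
$$

They satisfy $-\nabla\cdot(\phi^2\nabla\xi_a)=\phi^2n_a$ and $-\nabla\cdot(\phi^2\nabla\theta_a)=2g\phi^4\zeta_a$.

*A priori bounds.* A constant spinor $u$ has energy $\mathcal E_0+O(M^2)$, so the chemical potential of a minimizer is bounded. The GP equation at a maximum of $|\psi|$ then gives $|u|\le c$.

The Raman term in $\mathcal A$ equals $M\langle\phi^2\nabla\xi_a\cdot\nabla S_a\rangle$. Hence (S14) implies

$$
\langle|\nabla u|^2\rangle+\langle(\varrho-1)^2\rangle=O(M^2),\tag{S15}
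$$

with constants independent of $N$.

*Lower bound.* Put $Z=-M(\nabla\xi_a\,\sigma_a-S_a\nabla\theta_a)\,u$ and $\tau=-2M\zeta_aS_a$. Then

$$
2\operatorname{Re}Z^\dagger\cdot\nabla u=-M\nabla\xi_a\cdot\nabla S_a+MS_a\nabla\theta_a\cdot\nabla\varrho .
$$

Completing both squares and integrating by parts gives the exact identity

$$
\begin{aligned}
\mathcal A={}&\big\langle\phi^2|\nabla u-Z|^2+\tfrac g2\phi^4(\varrho-1-\tau)^2\big\rangle-\big\langle\phi^2|Z|^2+\tfrac g2\phi^4\tau^2\big\rangle\\
&-M\big\langle\phi^2(\varrho-1)\nabla\theta_a\cdot\nabla S_a\big\rangle .
\end{aligned}\tag{S16}
$$

The first average is nonnegative, and the last term is $O(M^3)$ by (S15).

The middle average and the $m,\gamma$ terms of (S14) carry a prefactor $O(M^2)$. In them we may replace $\varrho$ by $1$, and each periodic coefficient by its mean. By (S15) and the Poincaré inequality on each cell, this costs $O(M^3)$.

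Put

$$
A_{ab}=\langle\phi^2\nabla\xi_a\cdot\nabla\xi_b\rangle,\qquad B_{ab}=\langle\phi^2\nabla\zeta_a\cdot\nabla\zeta_b+2g\phi^4\zeta_a\zeta_b\rangle .
$$

The middle average becomes $M^2\langle\operatorname{tr}A-s_a(A-B)_{ab}s_b\rangle$. For a fixed vector $\mathbf s$, the reflections $x\to-x$, $y\to-y$ and $x\leftrightarrow y$ give

$$
s_a(A-B)_{ab}s_b=K[s_an_a]=K_1(s_x^2+s_y^2)+\eta^2K_2(s_x-s_y)^2 .
$$

Therefore

$$
\mathcal E\ge\mathcal E_0-M^2\operatorname{tr}A+\langle e(\mathbf s(\mathbf r))\rangle-cM^3 .\tag{S17}
$$

*Upper bound.* For a unit spinor $\chi$ with spin direction $\mathbf s$, take

$$
u=\chi-M(\xi_a\sigma_a-\theta_as_a)\chi ,
$$

and normalize it by a factor $1+O(M^2)$. Both squares in the first average of (S16) are then $O(M^4)$. The energy is $\mathcal E_0-M^2\operatorname{tr}A+e(\mathbf s)+O(M^3)$. Choosing $\mathbf s$ to minimize $e$ and comparing with (S17) proves Eq. (8). ∎

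### B. Proof of Theorem 5

Take $m\le0$ and work on the torus of side $2\pi$, which contains the quasi-momenta $0$ and $\mathbf Q$. At $M=m=\gamma=0$, the minimizers form the sphere $\{\phi\chi:|\chi|=1\}$. The Hessian of the grand-canonical functional consists of the blocks $L$ and $L+2g\phi^2$, and is strictly positive normal to this sphere.

The implicit function theorem eliminates the normal directions and gives a smooth reduced energy of $\chi$. Its first-order corrector is the one used in the upper bound above. The reduced energy is thus a constant plus $e(\mathbf s)+O(M^3)$, and the same error holds for its first two derivatives in $\chi$. The $O(M^2)$ shift of the chemical potential needed to fix $n_0$ changes only the constant at this order.

Translation by $\pi$ combined with $\sigma_z$ sends $(s_x,s_y)$ to $(-s_x,-s_y)$. The pole $\mathbf s=\mathbf e_z$ is therefore exactly stationary and gives a Bloch state. With $s_\pm=(s_x\pm s_y)/\sqrt2$, the quadratic part of $e$ at the pole is

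$$
e^{(2)}=\tfrac12\Delta\,s_+^2+\tfrac12(\Delta+4\eta^2M^2K_2)\,s_-^2 .\tag{S18}
$$

In the sector of relative quasi-momentum $\mathbf Q$, write a fluctuation as $\beta\,\phi|{\downarrow}\rangle+\delta\psi_\perp$, so that $s_x+is_y=2\beta$ to leading order. The Hessian on $\delta\psi_\perp$ is bounded below by a positive constant, and its coupling to $\beta$ is $O(M)$.

Eliminate $\delta\psi_\perp$ from the linearized GP equation at a small frequency $\omega$. This gives the static Schur complement of the Hessian, with an error $O(M^2|\omega|)$. The static complement is the Hessian of the reduced energy. Hence

$$
in_0\dot\beta=\frac{\partial e^{(2)}}{\partial\bar\beta}+O(M^3+M^2|\omega|)\,|\beta| .
$$

This forces $\omega=O(M^2)$. The determinant of the resulting $2\times2$ system, with (S18), gives Eq. (10). ∎
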